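\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Mo}{\mathcal M}
\newcommand{\ele}{\mathcal L}
\newcommand{\Ah}{\widehat A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\co}{co}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Dynamical twists and inner coactions]
{Dynamical twists in Hopf algebras\\ and inner coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

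\begin{abstract}
We give an elementary proof of Mombelli's theorem that, for a
finite-dimensional Hopf algebra $H$ and an abelian group $A$ of
group-like elements, dynamical twists up to gauge equivalence
correspond bijectively to dynamical data up to equivalence. A twist
and a datum are both read off from one invertible element of
$H\ot\End(V)$, where $V$ is an $A$-module. The argument uses linear
algebra, Schur's lemma and the antipode. It needs neither the
structure theory of exact module categories nor a freeness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical twists go back to \cite{B} and \cite{BBB}. Given a Hopf
algebra $H$ and a finite abelian group $A$ of group-like elements,
they are the functions $J:\Ah\to H\ot H$ that obey Drinfeld's cocycle
equation with a shift in the argument. Such a function gives rise to
a weak Hopf algebra, and it turns an $R$-matrix of $H$ into a solution
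of the quantum dynamical Yang-Baxter equation \cite{EN2}.

\medbreak

For group algebras they were classified by Etingof and Nikshych
\cite{EN1}, and for every finite-dimensional $H$ by Mombelli
\cite{M1}. The answer is given by \emph{dynamical data}
$(K,\{V_\lambda\}_{\lambda\in\Ah})$, that is, certain comodule
algebras with a labelled family of irreducible modules. Mombelli
constructs a map $T$ from data to twists and a map $D$ in the other
direction, and shows that they are inverse on equivalence classes.
Following an idea of Ostrik \cite{O}, his proof passes through module
categories. It invokes the description of exact module categories by
internal Homs \cite[Theorem 3.17]{EO} and three results of \cite{AM}:
the realization of such categories by $H$-simple comodule algebras
with trivial coinvariants, equivariant Morita theory, and a dimension
formula for Yan-Zhu stabilizers. The paper \cite{AM} relies in turn on
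Skryabin's freeness theorem \cite{Sk}. The sequel \cite{M2}, on
non-abelian bases, works in the same framework.

\medbreak

Here we prove the theorem, with the same definitions and the same maps
$T$ and $D$, without any of these results. Put
$V=\bigoplus_\lambda V_\lambda$. We show that a datum has
$K=\bigoplus_\lambda\End(V_\lambda)$, with a coaction of the form
\[ k\longmapsto u^{-1}(1\ot k)\,u,\qquad u\in H\ot\End(V). \]
Coassociativity of this map is equivalent to an identity
\[ (\Delta\ot\id)(u)=(J(\lambda)\ot\id)\,u_{13}\,u_{23}
\qquad\text{on } H\ot H\ot V_\lambda, \]
and $J$ is the twist. Three short arguments take the place of the
general theory. The element $u$ is invertible because it is a
surjective endomorphism of $H\ot V$. For a given $J$ there is an
explicit solution $u$ on $V=H$, and any minimal invariant subspace
yields a datum. Finally, Schur's lemma converts an equivalence of data
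into a gauge transformation.

\medbreak

The ingredients have a history. For trivial $A$ the element $u$ is a
projective corepresentation, and its existence is a case of the
Skolem-Noether theorem for coalgebra actions \cite{Ma}, which was
applied to twists in \cite[\S5]{AEGN}. Our explicit solution is a
dynamical form of the twisted regular corepresentation used to
stabilize cocycle actions \cite[\S1.2]{VV}. Passing to an irreducible
piece to obtain trivial coinvariants is Movshev's method for group
algebras \cite{Mov}; see \cite[\S\S3,\,5]{EN1} for its dynamical
version and \cite{DC} for compact quantum groups. Reading a twist from
a composition of intertwiners is the exchange construction \cite{EV},
and $u$ represents the intertwiners that appear in categorical form in
\cite[\S6]{DM} and \cite[\S2]{M2}. Our contribution is to show that,
once the $A$-grading is built into $u$, these devices are enough for
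the whole theorem.

\medbreak

Section \ref{prelim} fixes conventions and proves two small lemmas.
The elements $u$, which we call frames, are studied in subsection
\ref{frames} and matched with dynamical data in subsection
\ref{datum}. Subsections \ref{exchange} and \ref{dyn} treat $T$ and
$D$, and Theorem \ref{main} collects the results. Lemmas
\ref{compareT} and \ref{compareD} serve only to recognize our
bijection as the one of \cite{M1}. Section \ref{examples} contains two
examples.

\section{Preliminaries}\label{prelim}

\subsection{Notation}\label{notation}
The ground field $\ku$ is algebraically closed of characteristic $0$.
All algebras, modules and comodules are finite-dimensional. We fix a
Hopf algebra $H$, whose antipode $\Ss$ is then bijective, and an
abelian group $A$ of group-like elements of $H$, with character group
$\Ah$. The elements
\[ P_\mu=\frac1{|A|}\sum_{a\in A}\mu(a^{-1})\,a,\qquad \mu\in\Ah, \]
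are nonzero orthogonal idempotents with sum $1$, and
$\varepsilon(P_\mu)=0$ unless $\mu=1$. We write $\ku_\mu$ for the
one-dimensional $A$-module with character $\mu$.

We identify $H^{\ot n}\ot\Hom(W,V)$ with the space of right
$H^{\ot n}$-linear maps $H^{\ot n}\ot W\to H^{\ot n}\ot V$. Identity
factors are omitted: in a product, $r\in H^{\ot n}$ stands for
$r\ot\id$, and $p\in\Hom(W,V)$ stands for $1\ot p$. Subscripts as in
$u_{13}$ name the tensor factors that an element occupies.

Let $K$ be a left $H$-comodule algebra with coaction
$\delta(k)=k_{(-1)}\ot k_{(0)}$. It is \emph{$H$-simple} if $0$ and
$K$ are its only ideals $I$ that are \emph{costable}, meaning
$\delta(I)\subseteq H\ot I$. For $X\in\Rep(H)$ and a $K$-module $V$,
the algebra $K$ acts on $X\ot V$ through $\delta$. In particular
$H\ot V$ is a $(K,H)$-bimodule.

For a left comodule $N$ with coaction $\rho$, the map
\begin{equation}\label{kappa}
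\kappa:H\ot N\to H\ot N,\qquad h\ot p\mapsto p_{(-1)}h\ot p_{(0)},
\end{equation}
has the inverse $h\ot p\mapsto\Ss^{-1}(p_{(-1)})h\ot p_{(0)}$. Thus
$\rho(N)$ generates $H\ot N$ as a right $H$-module. We write
$N\in{}^H\Mo_K$ if $N$ is also a right $K$-module and
$\rho(pk)=\rho(p)\delta(k)$. In that case the coaction on $\End_K(N)$
used in \cite{M1} is $\theta\mapsto\kappa(\id\ot\theta)\kappa^{-1}$,
so it is characterized by
\begin{equation}\label{endcoaction}
\rho(\theta(p))=\theta_{(-1)}p_{(-1)}\ot\theta_{(0)}(p_{(0)}),
\qquad p\in N.
\end{equation}

\subsection{Weights}
For an $A$-module $V$, let $V[\lambda]$ be the subspace on which $A$
acts by $\lambda$, and let $e_\lambda\in\End(V)$ be the projection
onto it. Let $A$ act on $H^{\ot n}\ot V$ diagonally, by left
multiplication on each copy of $H$. The projection onto the subspace
of weight $\lambda$ is
\[ \Pi_\lambda=\sum_\mu P^{(n)}_\mu\ot e_{\lambda\mu^{-1}}, \]
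where $P^{(n)}_\mu\in H^{\ot n}$ is the iterated coproduct of $P_\mu$.
An element of $H^{\ot n}\ot\Hom(W,V)$ has \emph{zero weight} if it is
$A$-linear for these actions. A function $f:\Ah\to H^{\ot n}$ has
\emph{zero weight} if its values commute with $a\ot\dots\ot a$ for all
$a\in A$. For such a function we put
\[ \widetilde f=\sum_\lambda f(\lambda)\,\Pi_\lambda
\in H^{\ot n}\ot\End(V). \]
Note that $p\widetilde f=\widetilde f p$ for every $A$-linear map $p$.

\begin{lema}\label{commutant}
Assume that $V[\lambda]\neq0$ for all $\lambda$.
\begin{enumerate}
\item If $r\in H^{\ot n}$ and $r\,\Pi_\lambda=0$ for some $\lambda$,
then $r=0$.
\item The map $f\mapsto\widetilde f$ is an algebra isomorphism from
the zero weight functions onto the zero weight elements of
$H^{\ot n}\ot\End(V)$ that commute with $\End_A(V)$. In particular,
$\widetilde f$ is invertible if and only if every $f(\lambda)$ is.
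\end{enumerate}
\end{lema}

\begin{proof}
(1) The $e_\nu$ are linearly independent, so $rP^{(n)}_\mu=0$ for all
$\mu$. Sum over $\mu$.

(2) The $\Pi_\lambda$ are orthogonal idempotents with sum $1$ that
commute with the values of $f$. So we have an algebra map, which is
injective by (1). An element commuting with
$\End_A(V)=\bigoplus_\nu\End(V[\nu])$ has the form
$\sum_\nu z_\nu\ot e_\nu$. If it has zero weight, each $z_\nu$ commutes
with all $a\ot\dots\ot a$, and the element equals $\widetilde f$ for
$f(\lambda)=\sum_\mu z_{\lambda\mu^{-1}}P^{(n)}_\mu$.
\end{proof}

\subsection{Yan-Zhu stabilizers}
Let $V,W$ be modules over a left $H$-comodule algebra $K$. Regard
$f\in H^*\ot V$ and $\phi\in H^*\ot\Hom(V,W)$ as linear functions on
$H$, and set
\[ (k\cdot f)(x)=k_{(0)}f\big(\Ss^{-1}(k_{(-1)})x\big),\qquad
(\ele_\phi f)(x)=\phi(x_{(1)})f(x_{(2)}). \]
The stabilizer $\St_K(V,W)$ of \cite{YZ,AM} consists of the operators
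$\ele_\phi:H^*\ot V\to H^*\ot W$ that are $K$-linear. We identify
$\ele_\phi$ with $\phi$. The action of $H$ is
$(h\cdot\phi)(x)=\phi(xh)$, and the identity operator is
$\varepsilon\ot\id$. The next reformulation is
\cite[Lemma 2.8]{AM}; we include the proof.

\begin{lema}\label{stab}
Viewing $\phi$ as the map $x\ot v\mapsto\phi(x)v$, we have
\[ \St_K(V,W)=\Hom_K(H\ot V,W). \]
\end{lema}

\begin{proof}
The operator $\ele_\phi$ is $K$-linear when, for all $k$, $f$ and $x$,
\[ \phi(x_{(1)})\,k_{(0)}f\big(\Ss^{-1}(k_{(-1)})x_{(2)}\big)
=k_{(0)}\,\phi\big(\Ss^{-1}(k_{(-1)})x_{(1)}\big)
f\big(\Ss^{-1}(k_{(-2)})x_{(2)}\big). \]
Taking $f=\varepsilon\ot v$ gives
$\phi(x)k=k_{(0)}\phi(\Ss^{-1}(k_{(-1)})x)$. Conversely, this identity
turns the left side above into the right side. Composed with the
bijection \eqref{kappa} for $N=K$, it becomes
$\phi(k_{(-1)}x)k_{(0)}=k\,\phi(x)$.
\end{proof}

For $\mu\in\Ah$ let $C(\mu)$ be the space of $\gamma\in H^*$ with
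$\gamma(ax)=\mu(a)\gamma(x)$ for all $a\in A$ and $x\in H$, with the
action $(h\cdot\gamma)(x)=\gamma(xh)$. These functionals are the ones
that vanish on $P_\eta H$ for all $\eta\ne\mu$. So $C(\mu)$ is the
dual of the right ideal $P_\mu H$.

\section{Dynamical twists for Hopf algebras}\label{twists}

\begin{defi}
A \emph{dynamical twist} is a zero weight function $J:\Ah\to H\ot H$
with invertible values such that, for all $\lambda$,
\begin{align}
(\Delta\ot\id)J(\lambda)\sum_\mu J(\lambda\mu^{-1})\ot P_\mu
&=(\id\ot\Delta)J(\lambda)\,(1\ot J(\lambda)),\label{cocycle}\\
(\varepsilon\ot\id)J(\lambda)&=(\id\ot\varepsilon)J(\lambda)=1.
\label{normal}
\end{align}
A \emph{gauge transformation} is a zero weight function $t:\Ah\to H$
with invertible values and $\varepsilon(t(\lambda))=1$. The twists
\emph{gauge equivalent} to $J$ are the functions
\[ J^t(\lambda)=\Delta(t(\lambda)^{-1})\,J(\lambda)
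\sum_\mu t(\lambda\mu^{-1})\ot P_\mu t(\lambda). \]
\end{defi}

\subsection{Frames}\label{frames}

\begin{defi}
A \emph{frame} on a nonzero $A$-module $V$ is an invertible element
$u\in H\ot\End(V)$ such that
\[ (\varepsilon\ot\id)(u)=\id,\qquad
u\,(1\ot a)=(a\ot a)\,u\quad(a\in A). \]
Given a zero weight function $J:\Ah\to H\ot H$, we call $u$ a
\emph{$J$-frame} if
\begin{equation}\label{Jframe}
(\Delta\ot\id)(u)\,e_\lambda=J(\lambda)\,u_{13}u_{23}\,e_\lambda
\qquad\text{for all }\lambda\in\Ah.
\end{equation}
\end{defi}

The second condition on a frame says that $ue_\lambda=\Pi_\lambda u$.
Hence $u$ restricts to bijections
\begin{equation}\label{decomp}
H\ot V[\lambda]\xrightarrow{\ \simeq\ }
\bigoplus_\nu P_{\lambda\nu^{-1}}H\ot V[\nu].
\end{equation}
The right side is nonzero, so every $V[\lambda]$ is nonzero and Lemma
\ref{commutant} applies to $V$. We also obtain the rule
\begin{equation}\label{shift}
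e_{\lambda\mu^{-1}}\,u\,e_\lambda=P_\mu\,u\,e_\lambda,
\end{equation}
which is the source of all the dynamical shifts below.

Iterating the second condition, we get $Ue_\lambda=\Pi_\lambda U$ when
$U$ is any of the invertible elements $(\Delta\ot\id)(u)$,
$u_{13}u_{23}$ or $u_{14}u_{24}u_{34}$. For these $U$, and for $U=u$,
Lemma \ref{commutant} (1) allows us to cancel:
\begin{equation}\label{cancel}
r\,Ue_\lambda=r'\,Ue_\lambda\quad\Longrightarrow\quad r=r'
\qquad(r,r'\in H^{\ot n}).
\end{equation}
It also follows that
$\Omega_u=(\Delta\ot\id)(u)\,(u_{13}u_{23})^{-1}$ has zero weight, and
that \eqref{Jframe} is equivalent to $\Omega_u=\widetilde J$.

For frames $u$ on $V$ and $u'$ on $V'$, put
\[ \rho_{u,u'}(p)=u^{-1}p\,u',\qquad p\in\Hom_A(V',V). \]
This element commutes with the $e_\lambda$, so it lies in
$H\ot\Hom_A(V',V)$. The map $\rho_{u,u'}$ is counital, and
$\delta_u=\rho_{u,u}$ is an algebra map $\End_A(V)\to H\ot\End_A(V)$.

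\begin{lema}\label{coassoc}
\begin{enumerate}
\item The map $\delta_u$ is coassociative if and only if $u$ is a
$J$-frame for some $J$.
\item Let $u$ be a $J$-frame and $u'$ a $J'$-frame. Then $\rho_{u,u'}$
is coassociative if and only if $J=J'$.
\end{enumerate}
\end{lema}

\begin{proof}
For $\rho=\rho_{u,u'}$ we have
\begin{align*}
(\id\ot\rho)\rho(p)&=(u_{13}u_{23})^{-1}\,p\;u'_{13}u'_{23},\\
(\Delta\ot\id)\rho(p)&=(u_{13}u_{23})^{-1}\,
\Omega_u^{-1}\,p\,\Omega_{u'}\;u'_{13}u'_{23}.
\end{align*}
So $\rho$ is coassociative exactly when $\Omega_u\,p=p\,\Omega_{u'}$
for all $p$. For $u=u'$, Lemma \ref{commutant} (2) gives (1). In (2)
the condition reads $(\widetilde J-\widetilde{J'})\,p=0$, and the
images of the maps $p$ span $V$.
\end{proof}

\begin{lema}\label{istwist}
Let $u$ be a $J$-frame.
\begin{enumerate}
\item The function $J$ is a dynamical twist.
\item If $t$ is a gauge transformation, then
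$u^t=\widetilde t^{\,-1}u$ is a $J^t$-frame and
$\delta_{u^t}=\delta_u$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The values of $J$ are invertible because $\widetilde J=\Omega_u$
is. Applying $\varepsilon$ to the first or second factor of
\eqref{Jframe} and cancelling by \eqref{cancel} gives \eqref{normal}.
Now apply $\Delta$ to the first factor of \eqref{Jframe}, and expand
$(\Delta\ot\id)(u)=\sum_\nu J(\nu)u_{13}u_{23}e_\nu$ on the right. By
\eqref{shift} the result is
\[ (\Delta\ot\id)J(\lambda)\,
\Big(\sum_\mu J(\lambda\mu^{-1})\ot P_\mu\Big)\,
u_{14}u_{24}u_{34}\,e_\lambda . \]
Applying $\Delta$ to the second factor instead gives
\[ (\id\ot\Delta)J(\lambda)\,(1\ot J(\lambda))\,
u_{14}u_{24}u_{34}\,e_\lambda . \]
The two agree because $\Delta$ is coassociative, and \eqref{cancel}
yields \eqref{cocycle}.

(2) The element $\widetilde t$ has zero weight, commutes with
$\End_A(V)$, and satisfies $(\varepsilon\ot\id)(\widetilde t\,)=\id$.
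So $u^t$ is a frame and $\delta_{u^t}=\delta_u$. From
$ue_\nu=t(\nu)u^te_\nu$ and \eqref{shift} we get
\begin{align*}
(\Delta\ot\id)(u^t)\,e_\lambda
&=\Delta(t(\lambda)^{-1})\,J(\lambda)\,u_{13}u_{23}\,e_\lambda,\\
u_{13}u_{23}\,e_\lambda
&=\Big(\sum_\mu t(\lambda\mu^{-1})\ot P_\mu t(\lambda)\Big)\,
u^t_{13}u^t_{23}\,e_\lambda .
\end{align*}
Together these are \eqref{Jframe} for $u^t$ and $J^t$.
\end{proof}

\subsection{Dynamical data}\label{datum}

\begin{defi}[{\cite[\S3.2]{M1}}]
A \emph{dynamical datum} $(K,\{V_\lambda\}_{\lambda\in\Ah})$ consists
of a semisimple, $H$-simple left $H$-comodule algebra $K$ with
$K^{\co H}=\ku$, and irreducible $K$-modules $V_\lambda$ such that
\[ \St_K(V_\lambda,V_\nu)\simeq C(\lambda\nu^{-1})
\quad\text{as $H$-modules, for all }\lambda,\nu\in\Ah. \]
It is \emph{equivalent} to $(K',\{V'_\lambda\})$ if there is
$N\in{}^H\Mo_{K'}$ such that $K\simeq\End_{K'}(N)$ as comodule
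algebras and $N\ot_{K'}V'_\lambda\simeq V_\lambda$ as $K$-modules for
all $\lambda$.
\end{defi}

Let $K$ be any left $H$-comodule algebra and $\{V_\lambda\}$ any family
of $K$-modules indexed by $\Ah$. Make $V=\bigoplus_\lambda V_\lambda$
an $A$-module with $V[\lambda]=V_\lambda$. We say that a frame $u$ on
$V$ \emph{implements} $(K,\{V_\lambda\})$ if the action
$K\to\End_A(V)$ is bijective and carries $\delta$ to $\delta_u$. By
Lemmas \ref{coassoc} and \ref{istwist}, $u$ is then a $J$-frame for a
dynamical twist $J$.

\begin{prop}\label{datumframe}
The pair $(K,\{V_\lambda\})$ is a dynamical datum if and only if it is
implemented by a frame and $K^{\co H}=\ku$.
\end{prop}

\begin{proof}
Suppose that $u$ implements the pair. Then
$K=\bigoplus_\lambda\End(V_\lambda)$ is semisimple, and the
$V_\lambda$ are irreducible and pairwise non-isomorphic. The relation
$u\,\delta(k)=k\,u$ says that \eqref{decomp} is an isomorphism of
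$(K,H)$-bimodules, where on the right side $K$ acts on the second
factor only. By Lemma \ref{stab} and Schur's lemma,
\[ \St_K(V_\lambda,V_\nu)\simeq(P_{\lambda\nu^{-1}}H)^*
=C(\lambda\nu^{-1}). \]
A proper ideal of $K$ kills some $V_\lambda$. If it is costable, it
kills $H\ot V_\lambda$, hence every $V_\nu$ by \eqref{decomp}, and so
it is zero. Thus $K$ is $H$-simple.

\smallbreak

Conversely, take a dynamical datum and $H$-module isomorphisms
\[ \omega_{\lambda,\nu}:\Hom_K(H\ot V_\lambda,V_\nu)\to
C(\lambda\nu^{-1}). \]
The $H$-invariants on the left are
$\varepsilon\ot\Hom_K(V_\lambda,V_\nu)$. Those on the right are
$\ku\varepsilon$ if $\lambda=\nu$, and $0$ otherwise. So the
$V_\lambda$ are pairwise non-isomorphic, and after rescaling we may
assume that $\omega_{\lambda,\lambda}(\varepsilon\ot\id)=\varepsilon$.
Define maps
$u_{\nu\lambda}:H\ot V_\lambda\to P_{\lambda\nu^{-1}}H\ot V_\nu$ by
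\begin{equation}\label{defu}
(\gamma\ot\id)\,u_{\nu\lambda}=\omega_{\lambda,\nu}^{-1}(\gamma),
\qquad\gamma\in C(\lambda\nu^{-1}).
\end{equation}
They are $K$-linear, with $K$ acting on the second factor of the
target. They are right $H$-linear because $\omega_{\lambda,\nu}$ is
$H$-linear. For each $\lambda$, the map
\[ (u_{\nu\lambda})_\nu:H\ot V_\lambda\to
\bigoplus_\nu P_{\lambda\nu^{-1}}H\ot V_\nu=\Pi_\lambda(H\ot V) \]
is onto. Otherwise, since the target is a sum of copies of the
$V_\nu$, some nonzero $K$-map from it to some $V_\nu$ would kill the
image. By Schur's lemma this map is $\gamma\ot\id$ on the summand
indexed by $\nu$ and zero on the others. Then \eqref{defu} forces
$\gamma=0$, a contradiction.

Summing over $\lambda$, we obtain a surjective right $H$-linear
endomorphism $u$ of $H\ot V$. It is therefore an invertible element of
$H\ot\End(V)$, and $ue_\lambda=\Pi_\lambda u$. The normalization of
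$\omega_{\lambda,\lambda}$ gives $(\varepsilon\ot\id)(u)=\id$, since
$\varepsilon$ kills $P_\mu H$ for $\mu\neq1$. So $u$ is a frame.

Let $\pi:K\to\End_A(V)$ be the action. The $K$-linearity of the maps
$u_{\nu\lambda}$ means that
\[ (\id\ot\pi)\delta(k)=u^{-1}\pi(k)\,u . \]
Hence $\ker\pi$ is costable, and it is zero by $H$-simplicity. The map
$\pi$ is onto by the density theorem, as the $V_\lambda$ are
irreducible and pairwise non-isomorphic.
\end{proof}

\begin{prop}\label{equivalence}
Let the dynamical data $(K,\{V_\lambda\})$ and $(K',\{V'_\lambda\})$ be
implemented by a $J$-frame $u$ and a $J'$-frame $u'$, respectively.
The data are equivalent if and only if $J$ and $J'$ are gauge
equivalent.
\end{prop}

\begin{proof}
Since $K'=\bigoplus_\lambda\End(V'_\lambda)$, every $(K,K')$-bimodule
$N$ is isomorphic to
$\bigoplus_\lambda(N\ot_{K'}V'_\lambda)\ot(V'_\lambda)^*$. So
$N\ot_{K'}V'_\lambda\simeq V_\lambda$ for all $\lambda$ exactly when
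$N\simeq\Hom_A(V',V)$, and for this bimodule $K=\End_{K'}(N)$. By
\eqref{endcoaction}, the data are therefore equivalent if and only if
$N=\Hom_A(V',V)$ admits a coaction $\rho$ with
\begin{equation}\label{compatible}
\rho(kpk')=\delta_u(k)\,\rho(p)\,\delta_{u'}(k')
\qquad(k\in K,\ p\in N,\ k'\in K').
\end{equation}
If $J'=J^t$, then $\rho_{u^t,u'}$ is such a coaction, by Lemmas
\ref{istwist} (2) and \ref{coassoc} (2).

Conversely, let $\rho$ be a coaction satisfying \eqref{compatible},
and put $\sigma(p)=u\,\rho(p)\,u'^{-1}\in H\ot\Hom(V',V)$. Then
$\sigma(kpk')=k\,\sigma(p)\,k'$. The spaces $\Hom(V'_\mu,V_\nu)$ are
pairwise non-isomorphic simple $(K,K')$-bimodules, so Schur's lemma
gives $\sigma(p)=zp$ for some $z=\sum_\nu z_\nu\ot e_\nu$. Each
$\sigma(p)$ has zero weight, because $\rho(p)$ commutes with the
$e_\lambda$. The images of the maps $p$ span $V$, so $z$ has zero
weight too. By Lemma \ref{commutant}, $z=\widetilde t$ for a zero
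weight function $t$, and
\[ \rho(p)=u^{-1}\,\widetilde t\,p\,u' . \]
The counit axiom for $\rho$ gives $\varepsilon(t(\lambda))=1$. By
\eqref{kappa}, $\rho(N)$ generates $H\ot N$ as a right $H$-module, so
the images of the operators $\rho(p)$ span $H\ot V$. Hence
$\widetilde t$ is onto, and thus invertible. We conclude that $t$ is a
gauge transformation and that $\rho=\rho_{u^t,u'}$. Since $\rho$ is
coassociative, Lemma \ref{coassoc} (2) gives $J^t=J'$.
\end{proof}

\subsection{From a datum to a twist}\label{exchange}
Proposition \ref{datumframe} already attaches a twist to each datum.
We check that it is the one produced by the map $T$ of
\cite[\S3.3]{M1}, which is defined as follows.

Choose isomorphisms $\omega_{\lambda,\nu}$ as above, with
$\omega_{\lambda,\lambda}(\varepsilon\ot\id)=\varepsilon$. For
$X\in\Rep(H)$, $x\in X[\mu]$ and $f\in X^*$, define
$f^x\in C(\mu^{-1})$ by $f^x(h)=f(\Ss(h)x)=(h\cdot f)(x)$, and put
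\[ \Psi(\lambda,x):X^*\ot V_\lambda\to V_{\lambda\mu},\qquad
f\ot v\mapsto\omega^{-1}_{\lambda,\lambda\mu}(f^x)(1\ot v). \]
With $(X\ot Y)^*=Y^*\ot X^*$, an element $I(\lambda)\in H\ot H$ is
defined by requiring
\begin{equation}\label{defI}
\Psi\big(\lambda,I(\lambda)(x\ot y)\big)
=\Psi(\lambda\mu,y)\,\big(\id\ot\Psi(\lambda,x)\big)
\end{equation}
for all $X,Y\in\Rep(H)$, $x\in X[\mu]$ and $y\in Y[\eta]$. Then $T$
sends the datum to the function
$\lambda\mapsto(\Ss^{-1}\ot\Ss^{-1})(I(\lambda)^{-1})_{21}$.

\begin{lema}\label{compareT}
Let $u$ be the frame given by \eqref{defu}, and $J$ its twist. Then
\eqref{defI} has the unique solution
$I(\lambda)=(\Ss\ot\Ss)(J(\lambda)^{-1})_{21}$. Hence $T$ sends the
datum to $J$.
\end{lema}

\begin{proof}
Write $\ev_x(f)=f(x)$. By \eqref{defu},
$\Psi(\lambda,x)=(\ev_x\ot\id)\,u$ on $X^*\ot V_\lambda$. This map
determines $x\in X[\mu]$, since $u(X^*\ot V_\lambda)$ contains
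$X^*[\mu^{-1}]\ot V_{\lambda\mu}$. Uniqueness follows by taking
$X=Y=H$. By \eqref{Jframe}, the right side of \eqref{defI} is
\[ (\ev_{x\ot y}\ot\id)\,u_{13}u_{23}
=(\ev_{x\ot y}\ot\id)\,J(\lambda)^{-1}(\Delta\ot\id)(u) \]
on $Y^*\ot X^*\ot V_\lambda$. It remains to note that
$\ev_{x\ot y}\circ(r\ot s)=\ev_{\Ss(s)x\ot\Ss(r)y}$ for $r,s\in H$.
\end{proof}

\subsection{From a twist to a datum}\label{dyn}

\begin{prop}\label{existence}
For every dynamical twist $J$ there is a dynamical datum implemented
by a $J$-frame.
\end{prop}

\begin{proof}
Let $A$ act on $H$ by left multiplication, and define
$\Delta_J:H\to H\ot H$ by
\[ \Delta_J(h)=h_{[1]}\ot h_{[2]}=J(\lambda)^{-1}\Delta(h),
\qquad h\in P_\lambda H. \]
This map is $A$-linear, and $(\id\ot\varepsilon)\Delta_J=\id$. For
$h\in P_\lambda H$, the element $\Delta_J(h)$ lies in
$\bigoplus_\mu P_{\lambda\mu^{-1}}H\ot P_\mu H$. Inverting both sides
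of \eqref{cocycle}, we therefore find
\begin{equation}\label{twistedcoassoc}
\begin{split}
(\Delta_J\ot\id)\Delta_J(h)
&=\Big(\sum_\mu J(\lambda\mu^{-1})^{-1}\ot P_\mu\Big)\,
(\Delta\ot\id)\big(J(\lambda)^{-1}\Delta(h)\big)\\
&=(1\ot J(\lambda)^{-1})\,(\id\ot\Delta)\Delta_J(h).
\end{split}
\end{equation}
Define $u\in H\ot\End(H)$ by
\[ u(x\ot h)=h_{[2]}\,x\ot h_{[1]} . \]
It is a composite of two bijections of $H\ot H$. The first is
$x\ot h\mapsto h_{(2)}x\ot h_{(1)}$, with inverse
$x\ot h\mapsto\Ss(h_{(2)})x\ot h_{(1)}$. The second multiplies the
subspace of weight $\lambda$ on the left by $J(\lambda)^{-1}_{21}$. So
$u$ is a frame on $H$. It is a $J$-frame, because
\eqref{twistedcoassoc} with its first tensor factor moved to the last
place is \eqref{Jframe} evaluated at $1\ot1\ot h$.

Now choose $V$ minimal among the nonzero $A$-submodules of $H$ with
$u(H\ot V)\subseteq H\ot V$. The restriction of $u$ to $H\ot V$ is
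injective, hence bijective, so it is a $J$-frame on $V$. By Lemma
\ref{coassoc} (1), $K=\End_A(V)$ is a comodule algebra under
$\delta_u$. A coinvariant $k\in K$ commutes with $u$, so every
eigenspace $W$ of $k$ is an $A$-submodule with
$u(H\ot W)\subseteq H\ot W$. By minimality, $k$ is a scalar. Thus
$(K,\{V[\lambda]\})$ is a dynamical datum by Proposition
\ref{datumframe}.
\end{proof}

The map $D$ of \cite[\S3.4]{M1} is phrased in terms of the module
category $\Mo^{(J)}$ over $\Rep(H)$. Its objects are the $A$-modules,
and $X\in\Rep(H)$ acts by $M\mapsto X\ot M$. The associativity
constraint $m_{X,Y,M}$ equals $J(\lambda)^{-1}\ot\id$ on
$X\ot Y\ot M[\lambda^{-1}]$. A \emph{module equivalence} from
$\Mo^{(J)}$ to the category ${}_K\Mo$ of $K$-modules is a linear
equivalence $F$ with natural isomorphisms
$c_{X,M}:F(X\ot M)\to X\ot F(M)$ such that $c_{\ku,M}=\id$ and
\begin{equation}\label{modfun}
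c_{X\ot Y,M}=(\id\ot c_{Y,M})\,c_{X,Y\ot M}\,F(m_{X,Y,M}).
\end{equation}
To define $D$, one chooses such an equivalence, with $K$ an $H$-simple
comodule algebra and $K^{\co H}=\ku$, and sends $J$ to
$(K,\{F(\ku_{\lambda^{-1}})\})$.

\begin{lema}\label{compareD}
There is a module equivalence $(F,c):\Mo^{(J)}\to{}_K\Mo$ with
$F(\ku_{\lambda^{-1}})\simeq V_\lambda$ for all $\lambda$ if and only
if $(K,\{V_\lambda\})$ is implemented by a $J$-frame.
\end{lema}

\begin{proof}
The category of $A$-modules is semisimple. So a linear functor with
$F(\ku_{\lambda^{-1}})\simeq V_\lambda$ is isomorphic to
\[ M\mapsto(M\ot V)^A=\bigoplus_\lambda M[\lambda^{-1}]\ot V_\lambda. \]
It is an equivalence exactly when all $V_\lambda$ are nonzero and
$K\to\End_A(V)$ is bijective. Both conditions in the statement imply
this, so we assume it.

A natural family of linear isomorphisms $c^{-1}_{X,M}$ is determined
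by its values at $M=\ku_{\lambda^{-1}}$, which are isomorphisms
$X\ot V_\lambda\to(X\ot V)[\lambda]$ natural in $X$. Evaluating at
$X=H$, we see that such families correspond to the invertible elements
$u\in H\ot\End(V)$ with $ue_\lambda=\Pi_\lambda u$. For general $M$,
the map $c^{-1}_{X,M}$ is then the restriction of $u_{13}$ to
$X\ot(M\ot V)^A$. Under this correspondence, $c_{\ku,M}=\id$ means
$(\varepsilon\ot\id)(u)=\id$, and $K$-linearity of $c$ means
$u\,\delta(k)=k\,u$. Finally, \eqref{modfun} for
$M=\ku_{\lambda^{-1}}$, with both sides inverted, is \eqref{Jframe}.
\end{proof}

By Proposition \ref{existence}, the choice required in the definition
of $D$ can be made. By Proposition \ref{datumframe}, every such choice
gives a dynamical datum.

\subsection{Main result}

\begin{teo}[{Mombelli \cite[\S3.5]{M1}}]\label{main}
The constructions $T$ and $D$ induce mutually inverse bijections,
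independent of the choices made, between the equivalence classes of
dynamical data for $(H,A)$ and the gauge equivalence classes of
dynamical twists $\Ah\to H\ot H$.
\end{teo}

\begin{proof}
Say that a datum and a twist $J$ \emph{match} if the datum is
implemented by a $J$-frame. Every datum matches some twist by
Proposition \ref{datumframe}, and every twist matches some datum by
Proposition \ref{existence}. Given two matching pairs, Proposition
\ref{equivalence} says that the data are equivalent if and only if the
twists are gauge equivalent. So matching induces a bijection between
the two sets of classes. By Lemmas \ref{compareT} and \ref{compareD},
each of $T$ and $D$ sends an object to one that matches it, whatever
choices are made.
\end{proof}

\begin{rmk}
The proof works over any algebraically closed field in which $|A|$ is
invertible. Also, the second half of the proof of Proposition
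\ref{datumframe} does not use the semisimplicity of $K$, so this
requirement on a dynamical datum follows from the others.
\end{rmk}

\section{Some examples}\label{examples}

\subsection{Case when $A$ is trivial}
Here $J$ is a Drinfeld twist, and Proposition \ref{existence} gives
its datum explicitly. Take any minimal nonzero subspace $V\subseteq H$
with $J^{-1}\Delta(V)\subseteq V\ot H$. Then the datum is
$(\End(V),V)$, with the coaction $k\mapsto u^{-1}ku$, where
$u(1\ot v)=(J^{-1}\Delta(v))_{21}$.

\subsection{Case when $K$ is commutative}
The examples of \cite[\S4]{M1} have this property. Let the $V_\lambda$
be one-dimensional, let $K=\bigoplus_\lambda\ku e_\lambda$ be a
comodule algebra, and write
$\delta(e_\nu)=\sum_\lambda Q_{\nu\lambda}\ot e_\lambda$. For each
$\lambda$ the $Q_{\nu\lambda}$ are orthogonal idempotents with sum
$1$, and
$\Delta(Q_{\nu\lambda})=\sum_\eta Q_{\nu\eta}\ot Q_{\eta\lambda}$.
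Suppose that there are units $g_{\nu\lambda}\in H$ with
\[ g_{\nu\lambda}\,Q_{\nu\lambda}=P_{\lambda\nu^{-1}}\,g_{\nu\lambda},
\qquad\varepsilon(g_{\lambda\lambda})=1. \]
Then all $Q_{\nu\lambda}$ are nonzero, so $K^{\co H}=\ku$. If
$E_{\nu\lambda}$ denote the matrix units of $\End(V)$, the frame
$u=\sum_{\nu,\lambda}g_{\nu\lambda}Q_{\nu\lambda}\ot E_{\nu\lambda}$
implements $(K,\{V_\lambda\})$, which is thus a dynamical datum.
Equation \eqref{Jframe} reads
\[ \Delta(g_{\nu\lambda}Q_{\nu\lambda})=J(\lambda)\sum_\eta
P_{\eta\nu^{-1}}\,g_{\nu\eta}\ot P_{\lambda\eta^{-1}}\,g_{\eta\lambda}. \]
Its solution, unique by \eqref{cancel}, is the dynamical twist
\[ J(\lambda)=\sum_{\nu,\eta}\Delta(g_{\nu\lambda})\,
\big(g_{\nu\eta}^{-1}P_{\eta\nu^{-1}}\ot
g_{\eta\lambda}^{-1}P_{\lambda\eta^{-1}}\big). \]

\end{document}
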